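\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trop}{trop}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}[definition]{Question}

\title{The Serre problem for non-archimedean Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14G22; 32E10; 32L05; 32P05}

\begin{document}

\begin{abstract}
In 1953, Serre asked whether a holomorphic fibre bundle with Stein base and Stein fibre has a Stein total space. Since Kiehl's work on Theorems A and B, the same question makes sense over a complete non-archimedean field $K$. Over $\mathbb{C}$, the standard source of counterexamples is monodromy around loops in a plane domain. The Berkovich line contains no loops.

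We answer the question in the negative, over every $K$ and over every smooth connected Stein base of positive dimension: there is a bundle with fibre $\mathbb{A}^2$ all of whose analytic functions come from the base. For flat torus bundles over a Tate curve with a disc removed, we give a numerical condition that is necessary and sufficient for the total space to be Stein. We also give a counterexample whose fibre is a bounded domain.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Serre \cite{Se} asked whether the total space of a holomorphic fibre bundle is Stein when the base and the fibre are. This is so if the structure group is a connected complex Lie group \cite{MM}, or if the fibre has dimension one \cite{Mo}. The first counterexample, with fibre $\bC^2$, was found by Skoda \cite{Sk}. Demailly \cite{De2} gave one over the disc, and Coeur\'e and Loeb \cite{CL} gave one whose fibre is a bounded domain.

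Now let $K$ be a field that is complete for a non-trivial non-archimedean absolute value. Kiehl \cite{Ki} defined Stein spaces over $K$ and proved Theorems A and B for them. Open polydiscs, affine varieties and Drinfeld's symmetric spaces are examples. Maculan and Poineau \cite{MP} showed that, among spaces without boundary, they are characterized by holomorphic convexity and separability, just as over $\bC$. The problem that we consider is the following.

\begin{question}\label{quest}
Let $X \to B$ be a $K$-analytic fibre bundle with fibre $F$. If $B$ and $F$ are Stein, is $X$ Stein?
\end{question}

We are not aware of an earlier treatment of this question. We show that the answer is no, and that no hypothesis on a smooth base of positive dimension can change this. We first specify what we mean by a bundle, and then state the results.

\subsection{Fibre bundles}
We use Berkovich's analytic spaces \cite{Be}. A \emph{fibre bundle} with fibre $F$ is a morphism $X \to B$ such that $B$ is covered by \emph{open} subsets $U$ over which $X$ is isomorphic to $U \times F$. It is \emph{flat} if the transition maps can be taken to be locally constant.

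Openness matters. If coverings by affinoid domains are allowed, then the question has a trivial answer. For instance, the domain $|w| < \max(1,|z|)$ in $\bA^2$ is a product over each of the sets $|z| \leq 1$ and $|z| \geq 1$, and it is not Stein since it is not logarithmically convex. There are other known differences between affinoid geometry and affine geometry. Liu \cite{Li} found a quasi-compact space that satisfies Theorem B and is not affinoid, and Gabber found a quasi-coherent sheaf on the closed disc that is not a direct limit of coherent sheaves \cite[\S 2.1]{Co}. In our examples the base, the fibre and the total space are all smooth and without boundary.

\subsection{Bundles with fibre \texorpdfstring{$\bA^2$}{A2}}
Here is the main result.

\begin{theorem}\label{introplane}
Let $B$ be a smooth connected Stein space over $K$, of positive dimension. There is a fibre bundle $X \to B$ with fibre $\bA^2$ such that $\cO(X) = \cO(B)$. In particular, $X$ is not Stein.
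\end{theorem}

The proof is completed in \S\ref{sec:anybase}. The bundle is explicit. It has two charts, and they are glued by one family of polynomial automorphisms of $\bA^2$.

The essential case is that of a disc. The examples in \cite{Sk} and \cite{De1} use monodromy over a multiply connected plane domain, and Rosay \cite{Ro} obtains examples over the complex disc by extending flat bundles from such a domain. This cannot be imitated over $K$. Every connected open subset of $\bA^1$ is simply connected, so every flat bundle on it is trivial.

We use Galois conjugation in place of monodromy. Our gluing map is a shear, and it forces a global function to grow slowly along one direction in the fibre. In each chart, we choose this direction to be one branch of a two-valued algebraic function that ramifies inside the chart. The function must then grow slowly along the conjugate direction too, and two directions are enough to make it constant. Two of the tools are taken from the complex theory. One is Lelong's comparison of the growth on different fibres, which Skoda brought to this problem. The other is the computation of the hull of a union of sheared bidiscs, as in \cite{Sk} and \cite{De1}.

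\subsection{Flat bundles over a Tate curve}\label{sec:introflat}
Flat bundles become interesting once the base has a loop. Let $q \in K$ with $0<|q|<1$, let $\ell = -\log|q|$, and let $0 < h \leq \infty$. Put
\[ \tB = \Gm \setminus \bigcup_{n \in \bZ} \{ |q^n z - 1| \leq e^{-h} \} \quad\text{and}\quad B = \tB / q^{\bZ}. \]
Thus $B$ is the Tate curve with a closed disc removed, or with its origin removed if $h=\infty$. It is a Stein space. Its skeleton is a loop of length $\ell$ with a tail of length $h$.

A matrix $A \in \GL_d(\bZ)$ defines an automorphism $\alpha$ of $\Gm^d$, by $\alpha^* w^m = w^{Am}$ for $m \in \bZ^d$. Let $X_A$ be the quotient of $\tB \times \Gm^d$ by $(z,w) \mapsto (qz,\alpha(w))$. This is a flat bundle over $B$ with fibre $\Gm^d$. Let $\rho \geq 1$ be the larger of the spectral radii of the real matrices $A$ and $A^{-1}$.

\begin{theorem}\label{introflat}
The space $X_A$ is Stein if and only if $h \cdot (\rho + \rho^{-1} - 2) \leq \ell$.
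\end{theorem}

Here $\infty \cdot 0 = 0$. Necessity is Proposition \ref{necessary}, and sufficiency is Proposition \ref{sufficient}. For example, if $h = \infty$, then $X_A$ is Stein exactly when the eigenvalues of $A$ are roots of unity.

The model for this statement is a theorem of Zaffran \cite{Za}. He showed that the corresponding bundle over a complex annulus of modulus $m$ is Stein if and only if $m \log \rho \leq 2\pi^2$. Like him, we reduce to a question about the decay of Laurent coefficients on the covering space.

\subsection{Bounded fibres}
Take $A = \left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$, for which $\rho + \rho^{-1} - 2 = 1$. Following Coeur\'e and Loeb, we can replace $\Gm^2$ by an invariant Reinhardt domain. This gives the next result, which is proved in \S\ref{sec:bounded}.

\begin{theorem}\label{introbounded}
Let $B$ be as in \S\ref{sec:introflat}, with $h > \ell$. There is a flat bundle over $B$ whose fibre is a Stein open subset of the open unit bidisc, and whose total space is holomorphically separable but not Stein.
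\end{theorem}

All our counterexamples have fibres of dimension at least two. We do not prove an analogue of Mok's theorem \cite{Mo} for fibres of dimension one.

\section{Analytic functions}

\subsection{Notation}\label{sec:notation}
The field $K$ may have any characteristic and any residue characteristic. We write $\bA^n$ and $\Gm$ for the analytic spaces attached to these varieties, and $\sH(y)$ for the completed residue field at a point $y$. The point of $\bA^1$ given by the supremum norm on the disc $|z-a| \leq r$ is denoted by $\eta_{a,r}$, and $\eta := \eta_{0,1}$ is the Gauss point.

Let $H$ be a complete extension of $K$ and let $F = \sum c_{ij} x^i y^j$ be an entire power series over $H$. For $r,t > 0$, put
\[ \|F\|_{r,t} := \max_{i,j} |c_{ij}| \, r^i t^j. \]
This number does not change if we enlarge $H$. If $H$ is algebraically closed and $r,t \in |H^\times|$, then it is the maximum of $|F|$ on the bidisc $|x| \leq r$, $|y| \leq t$ in $H^2$. Its logarithm is a convex function of $(\log r, \log t)$. If $\|F\|_{r,r}$ is bounded as $r \to \infty$, then $F$ is constant.

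If $f \in \cO(U \times \bA^2)$ and $y \in U$, then $f_y$ denotes the restriction of $f$ to the fibre over $y$. It is an entire power series over $\sH(y)$.

\subsection{Stein spaces}
Let $X$ be a separated $K$-analytic space which is countable at infinity and has no boundary. All the bases, fibres and total spaces below have these properties.

\begin{definition} \leavevmode
\begin{enumerate}
\item $X$ is \emph{Stein} if it has an exhaustion by affinoid domains, each of which is a Weierstrass domain in the next.
\item $X$ is \emph{holomorphically separable} if for all $x \neq x'$ in $X$, there is an $f \in \cO(X)$ with $|f(x)| \neq |f(x')|$.
\item The \emph{hull} of a compact set $C \subset X$ is the set of $x \in X$ such that $|f(x)| \leq \max_C |f|$ for all $f \in \cO(X)$.
\item $X$ is \emph{holomorphically convex} if the hull of every compact set is compact.
\end{enumerate}
\end{definition}

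We use the following two results.

\begin{theorem}[Kiehl \cite{Ki}]\label{kiehl}
If $X$ is Stein and $\mathcal{F}$ is a coherent sheaf on $X$, then $H^i(X,\mathcal{F}) = 0$ for all $i \geq 1$.
\end{theorem}

\begin{theorem}[Maculan--Poineau \cite{MP}]\label{mp}
The space $X$ is Stein if and only if it is holomorphically separable and holomorphically convex.
\end{theorem}

\subsection{An inequality at the Gauss point}
Let $0 < r_0, r_1 < 1 < r_\infty$. The open set
\[ W = \{ r_0 < |s| < r_\infty, \ |s-1| > r_1 \} \subset \bA^1 \]
has three boundary points: $\eta_0 = \eta_{0,r_0}$, $\eta_1 = \eta_{1,r_1}$ and $\eta_\infty = \eta_{0,r_\infty}$. Let $\theta_0,\theta_1,\theta_\infty$ be the positive numbers with sum $1$ that are proportional to the $1/|\log r_i|$. The next lemma is a case of the subharmonicity of $\log |g|$, for which see \cite{BR}. We include a direct proof.

\begin{lemma}\label{three}
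If $g$ is analytic on a neighbourhood of $W \cup \{\eta_0,\eta_1,\eta_\infty\}$, then
\[ |g(\eta)| \leq |g(\eta_0)|^{\theta_0} \, |g(\eta_1)|^{\theta_1} \, |g(\eta_\infty)|^{\theta_\infty}. \]
\end{lemma}

\begin{proof}
The right hand side is continuous in the radii. Moving them slightly towards $1$, we may assume that $g$ is analytic on the affinoid $\{ r_0 \leq |s| \leq r_\infty, \ |s-1| \geq r_1 \}$. We may also assume that $K$ is algebraically closed. By density, we may then take $g$ to be a non-zero element of $K[s, s^{-1}, (s-1)^{-1}]$.

The claim is that $\delta_0(g) + \delta_1(g) + \delta_\infty(g) \geq 0$, where
\[ \delta_i(g) = \frac{\log|g(\eta_i)| - \log|g(\eta)|}{|\log r_i|}. \]
Each $\delta_i$ takes products to sums. The triple $(\delta_0,\delta_1,\delta_\infty)$ is $(-1,0,1)$ for $g=s$ and $(0,-1,1)$ for $g=s-1$, so powers of these two functions contribute nothing. It remains to treat $g = s-c$. If $|c|>1$, then $\delta_0 = \delta_1 = 0$ and $\delta_\infty \geq 0$. If $|c| \leq 1$, then $\delta_\infty = 1$, one of $\delta_0$ and $\delta_1$ is zero, and the other is at least $-1$.
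\end{proof}

\section{A bundle over the disc}

\subsection{The gluing map}
Fix $\varpi \in K$ with $0<|\varpi|<1$. Let $J : \Gm \to \bA^1$ be the double cover
\[ J(s) = s + \varpi^4/s. \]
It is invariant under $s \mapsto \varpi^4/s$.

\begin{lemma}\label{branch}
The map $J$ restricts to an isomorphism from $\{|s| > |\varpi|^2\}$ onto $\{|z| > |\varpi|^2\}$. Its inverse $\sigma$ satisfies $|\sigma(z)| = |z|$.
\end{lemma}

\begin{proof}
If $|z|>|\varpi|^2$, then exactly one root of $s^2 - zs + \varpi^4$ has absolute value greater than $|\varpi|^2$. This root is
\[ \sigma(z) = z - z\sum_{n \geq 1} c_{n-1} (\varpi^4/z^2)^n, \]
where the $c_n \in \bZ$ are the Catalan numbers. The series converges on $\{|z| > |\varpi|^2\}$, and its first term dominates. Finally, $|J(s)| = |s|$ when $|s|>|\varpi|^2$.
\end{proof}

Let $|\varpi|^{-1} < R \leq \infty$. The disc $D_R = \{|z|<R\}$ is the union of the two open annuli
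\[ U_1 = \{ |\varpi|^2 < |1-z| < R \} \quad\text{and}\quad U_2 = \{ |\varpi|^2 < |z| < R \}. \]
The functions $s_1 = \sigma(z)$ and $s_2 = \sigma(1-z)$ are analytic on $U_1 \cap U_2$. The substitution $z \mapsto 1-z$ fixes $\eta$ and exchanges $(U_1,s_1)$ with $(U_2,s_2)$.

\begin{definition}\label{defbundle}
Let $(u_j,v_j)$ be the fibre coordinates on $U_j \times \bA^2$. The bundle $X_R \to D_R$ is obtained by gluing these two spaces over $U_1 \cap U_2$, using the relations
\[ v_2 - s_2 u_2 = v_1 - s_1 u_1 \quad\text{and}\quad u_2 = u_1 + (v_1 - s_1 u_1)^{40}. \]
\end{definition}

The gluing map is a shear composed on both sides with linear maps, so it is a polynomial automorphism. The construction commutes with extensions of $K$, and $X_R$ is the restriction of $X_\infty$ to $D_R$. We have not tried to minimize the exponent $40$.

\subsection{The hull of two bidiscs}
Let $H$ be a complete extension of $K$.

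\begin{lemma}\label{shear}
Let $F_1,F_2$ be entire power series over $H$ with $F_1(u,b) = F_2(u+b^{40},b)$. For $r \geq 1$ and $j=1,2$, we have
\[ \|F_j\|_{r^{20},1} \leq \max( \|F_1\|_{r,r}, \|F_2\|_{r,r} ). \]
\end{lemma}

\begin{proof}
We may assume that $H$ is algebraically closed and that $r \in |H^\times|$. Write $M$ for the right hand side. The shear preserves the bidisc $|u| \leq r^{20}$, $|b| \leq 1$. So it is enough to show that $|F_1(u_0,b_0)| \leq M$ at every point $(u_0,b_0) \in H^2$ of this bidisc.

Put $c = u_0(u_0+b_0^{40})$, so that $|c| \leq r^{40}$. Let $S$ be the affinoid algebra of the disc $|b| \leq r$, and let
\[ S' = S[u]/(u^2 + b^{40}u - c). \]
This is an affinoid algebra, free of rank $2$ over $S$. Let $T^2 - a_1 T + a_2 \in S[T]$ be the characteristic polynomial of the image of $F_1$ in $S'$. Its roots at a point $b$ are the values $F_1(u,b)$, where $u$ runs over the solutions of $u(u+b^{40}) = c$.

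Suppose that $|b|=r$, and let $u$ be such a solution. One of $|u|$ and $|u+b^{40}|$ is at least $r^{40}$, so the other is at most $1$. If $|u| \leq 1$, then $|F_1(u,b)| \leq \|F_1\|_{r,r}$. If $|u+b^{40}| \leq 1$, then $|F_1(u,b)| \leq \|F_2\|_{r,r}$. Hence $|a_1| \leq M$ and $|a_2| \leq M^2$ on the circle $|b|=r$. By the maximum principle, these bounds also hold at $b_0$. Since $F_1(u_0,b_0)$ is a root of $T^2 - a_1(b_0)T + a_2(b_0)$, its absolute value is at most $M$.
\end{proof}

\subsection{The conjugate direction}
From now until the end of \S\ref{sec:disc}, let $H = \sH(\eta)$, where $\eta$ is the Gauss point of the $z$-line. We view $s_1$, $s_2$ and $s_1' := \varpi^4/s_1$ as elements of $H$. Note that $|s_1| = |s_1 - s_1'| = 1$ and $|s_1'| < 1$.

Let $f \in \cO(U_1 \times \bA^2)$. We attach to it two entire series over $H$:
\[ F(u,b) = f_\eta(u, b+s_1u) \quad\text{and}\quad F'(u,b) = f_\eta(u,b+s_1'u). \]

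\begin{lemma}\label{conjugate}
There is a constant $C$, depending on $f$, such that
\[ \|F'\|_{t,1} \leq \max( \|F\|_{t^9,1}, C ) \quad\text{for all } t \geq 1. \]
\end{lemma}

\begin{proof}
Let $Y = J^{-1}(U_1)$, an open subset of $\Gm$. We will apply Lemma \ref{three} with
\[ r_0 = |\varpi|^4, \quad r_1 = |\varpi|, \quad r_\infty = |\varpi|^{-1}, \quad\text{so that}\quad (\theta_0,\theta_1,\theta_\infty) = (\tfrac19,\tfrac49,\tfrac49). \]
Let us check that $Y$ contains $W$ and its boundary. If $|\varpi|^4 < |s| < 1$, then $|J(s)|<1$, so $|1-J(s)|=1$. If $1 \leq |s| \leq |\varpi|^{-1}$ and $|s-1| \geq |\varpi|$, then $|1-J(s)| = |1-s|$, which lies between $|\varpi|$ and $|\varpi|^{-1}$. This accounts for $W$, $\eta_1$ and $\eta_\infty$. The point $\eta_0$ is the image of the Gauss point under $s \mapsto \varpi^4/s$, so it lies in $Y$ as well.

By Lemma \ref{branch}, $J$ maps the circle $|s|=1$ isomorphically onto the circle $|z|=1$. So $J$ sends both $\eta$ and $\eta_0$ to the Gauss point, and it identifies their completed residue fields with $H$. Under these identifications, $s$ takes the value $s_1$ at $\eta$ and the value $s_1'$ at $\eta_0$.

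Now consider the following analytic function on $Y \times \bA^2$:
\[ \Phi(s,u,b) = f(J(s), u, b + \varpi^4 u/s) = \sum_{i,j \geq 0} \phi_{ij}(s) u^i b^j. \]
We have $\Phi_\eta = F'$ and $\Phi_{\eta_0} = F$. Put $C = \max(\|\Phi_{\eta_1}\|_{1,1}, \|\Phi_{\eta_\infty}\|_{1,1})$. Lemma \ref{three} applied to $\phi_{ij}$ gives
\[ |\phi_{ij}(\eta)| \, t^i \leq \bigl( |\phi_{ij}(\eta_0)| \, t^{9i} \bigr)^{1/9} C^{8/9} \leq \|F\|_{t^9,1}^{1/9} \, C^{8/9}. \]
Taking the maximum over $i$ and $j$ proves the lemma.
\end{proof}

\begin{proposition}\label{gain}
We have $\|F\|_{r^2,r^2} \leq \max( \|F\|_{r^{20},1}, C)$ for all $r \geq 1$.
\end{proposition}

\begin{proof}
Let $b = v - s_1 u$ and $b' = v - s_1' u$, and write $f_\eta(u,v) = G(b',b)$. We have $b'-b = (s_1-s_1')u$ with $|s_1-s_1'|=1$. Comparing bidiscs in the coordinates $(u,b)$, $(u,b')$ and $(b',b)$, we find that for $t \geq 1$,
\[ \|G\|_{t,t} = \|F\|_{t,t}, \qquad \|G\|_{t,1} = \|F\|_{t,1}, \qquad \|G\|_{1,t} = \|F'\|_{t,1}. \]
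By logarithmic convexity,
\[ \|G\|_{r^2,r^2} \leq \|G\|_{r^{20},1}^{1/10} \cdot \|G\|_{1,r^{20/9}}^{9/10}. \]
It remains to apply Lemma \ref{conjugate} with $t = r^{20/9}$.
\end{proof}

\subsection{The functions on \texorpdfstring{$X_R$}{XR}}\label{sec:disc}
The two estimates above combine as follows.

\begin{theorem}\label{disc}
We have $\cO(X_R) = \cO(D_R)$.
\end{theorem}

\begin{proof}
A function on $X_R$ is a pair of functions $f_j \in \cO(U_j \times \bA^2)$ that agree under the gluing. Put $F_j(u,b) = f_{j,\eta}(u,b+s_ju)$. By Definition \ref{defbundle}, we have $F_1(u,b) = F_2(u+b^{40},b)$. Let
\[ M(r) = \max(\|F_1\|_{r,r}, \|F_2\|_{r,r}). \]
Lemma \ref{shear} gives $\|F_j\|_{r^{20},1} \leq M(r)$. Proposition \ref{gain} applies to $f_1$, and it applies to $f_2$ after the substitution $z \mapsto 1-z$. So there is a constant $C$ such that
\[ M(r^2) \leq \max(M(r),C) \quad\text{for all } r \geq 1. \]
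By induction, $M(2^{2^n}) \leq \max(M(2),C)$ for all $n \geq 0$. Hence $F_1$ and $F_2$ are constant.

It follows that the coefficient of every non-constant monomial in $f_j$ is an element of $\cO(U_j)$ that vanishes at $\eta$. The set $U_j$ is an annulus, and the seminorm at $\eta$ is the maximum of the absolute values of the Laurent coefficients. So these elements are zero, and $f_j \in \cO(U_j)$.
\end{proof}

\subsection{Arbitrary bases}\label{sec:anybase}
To obtain Theorem \ref{introplane}, we pull back $X_\infty$ along a suitable function.

\begin{proof}[Proof of Theorem \ref{introplane}]
Since $B$ is smooth, it is locally \'etale over an affine space. It therefore has a point $x$ for which $K' = \sH(x)$ is a finite separable extension of $K$. By Theorem \ref{kiehl}, the map $\cO(B) \to \cO_{B,x}/\frm_x^2$ is surjective. As $\dim B \geq 1$, there is a $g \in \cO(B)$ whose germ lies in $\frm_x \setminus \frm_x^2$.

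Let $x'$ be a $K'$-rational point of $B_{K'}$ above $x$. The map $B_{K'} \to B$ is \'etale, so $g$ is part of a system of local coordinates at $x'$. Hence $x'$ has a neighbourhood $P$ which is an open polydisc of some radius $\varepsilon$, with $g$ as its first coordinate. Choose $\lambda \in K$ such that $R := |\lambda| \varepsilon > |\varpi|^{-1}$. Let $X \to B$ be the pullback of $X_\infty$ along $\lambda g : B \to \bA^1$.

Take $f \in \cO(X)$, and let $Z$ be the set of $y \in B$ such that $f$ is constant on the fibre over $y$. In a trivialization, $Z$ is the common zero set of the coefficients of the non-constant monomials in $f$. So $Z$ is a closed analytic subset of $B$.

The fibres of the projection of $P$ onto its other coordinates are open discs over complete extensions of $K'$. On each of them, $X$ restricts to the bundle $X_R$ over that field. By Theorem \ref{disc}, $Z$ contains the image of $P$ in $B$, and this image is open. Since $B$ is smooth and connected, $Z = B$ by the identity principle \cite[\S 3.3]{Be}. As $B$ is reduced, the coefficients in question are zero, and $f \in \cO(B)$.

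In particular $X$ is not holomorphically separable, so it is not Stein.
\end{proof}

\section{Flat bundles}

\subsection{Laurent expansions}\label{sec:laurent}
We return to the notation of \S\ref{sec:introflat}. The Weierstrass coordinate on the Tate curve is
\[ \wp(z) = \sum_{n \in \bZ} \frac{q^nz}{(1-q^nz)^2} - 2 \sum_{n \geq 1} \frac{nq^n}{1-q^n}, \]
see \cite{Ta}. It defines a finite map from the complement of the origin to $\bA^1$. We have $|\wp| = |q^nz-1|^{-2}$ wherever $|q^nz-1|<1$, and $|\wp| \leq 1$ elsewhere. So $B$ is finite over the disc $\{|\wp|<e^{2h}\}$, and hence $B$ is Stein.

For $0<t<h$, let $B_t$ be the compact set $\{|\wp| \leq e^{2t}\}$. Its preimage in $\tB$ is
\[ \tB_t = \{ |q^nz-1| \geq e^{-t} \text{ for all } n \in \bZ \}. \]
Both $\tB$ and $\tB_t$ are stable under $z \mapsto qz$ and under $z \mapsto 1/z$.

Let $\trop : \Gm^d \to \bR^d$ be the map $w \mapsto (\log|w_i|)_i$. Let $\Gamma \subset \bR^d$ be a non-empty open convex set with $A^{\mathsf{T}}\Gamma = \Gamma$. The space $F_\Gamma = \trop^{-1}(\Gamma)$ is preserved by $\alpha$. It is Stein, because it is exhausted by the preimages of compact rational polytopes, and Laurent polynomials are dense in the affinoid algebra of each of these.

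\begin{definition}
Let $\tau(z,w) = (qz,\alpha(w))$, and put $X_{A,\Gamma} := (\tB \times F_\Gamma)/\tau^{\bZ}$.
\end{definition}

Since $\tB \to B$ is a topological covering, $X_{A,\Gamma}$ is a flat bundle over $B$ with fibre $F_\Gamma$. For $\Gamma = \bR^d$ we recover $X_A$.

A function on $X_{A,\Gamma}$ is a $\tau$-invariant function $f = \sum_{m \in \bZ^d} f_m(z) w^m$ on $\tB \times F_\Gamma$, where $f_m \in \cO(\tB)$. Invariance means that
\begin{equation}\label{invariance}
f_m(q^nz) = f_{A^nm}(z) \quad\text{for all } n \in \bZ, \ m \in \bZ^d.
\end{equation}
For $y \in \tB$ and $v \in \Gamma$, there is a point $p_{y,v}$ in the fibre over $y$ with $\trop(p_{y,v}) = v$ and
\begin{equation}\label{convergence}
|f(p_{y,v})| = \max_m |f_m(y)| \, e^{\langle m,v \rangle} < \infty.
\end{equation}

\subsection{A Phragm\'en--Lindel\"of principle}
The relations (\ref{invariance}) and (\ref{convergence}) force $f_m$ to decay along $\tB$. The next lemma limits the rate of this decay.

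\begin{lemma}\label{phragmen}
Suppose that $h(\rho+\rho^{-1}-2) > \ell$. Let $\phi \in \cO(\tB)$ be non-zero, and put $\phi_n(z) = \phi(q^nz)$. Assume that the sequence $(|\phi_n(y)|)_{n \geq 0}$ is bounded for each $y \in \tB$. Then there is a constant $C$ such that $\log|\phi_n(\eta)| \geq -C\rho^n$ for all $n \geq 0$.
\end{lemma}

\begin{proof}
We have $\rho>1$, and we can choose $0<t<h$ with $2 + \ell/t \leq \rho+\rho^{-1}$. After scaling $\phi$, we may assume that $|\phi_n| \leq 1$ at the two points $\eta$ and $\eta_{1,e^{-t}}$, for all $n \geq 0$. Put $\lambda_n = -\log|\phi_n(\eta)| \geq 0$. These numbers are finite, since $\tB$ is connected and so $\phi$ vanishes only at rigid points.

For $n \geq 1$, apply Lemma \ref{three} to $\phi_n$ with $r_0 = |q|$, $r_1 = e^{-t}$ and $r_\infty = |q|^{-1}$. We obtain
\[ \lambda_{n+1} + \lambda_{n-1} \leq (2+\ell/t)\lambda_n \leq (\rho+\rho^{-1})\lambda_n. \]
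In other words, $\lambda_{n+1} - \rho^{-1}\lambda_n \leq \rho \, (\lambda_n - \rho^{-1}\lambda_{n-1})$. Therefore $\lambda_{n+1} \leq \rho^{-1}\lambda_n + \rho^n\lambda_1$ for all $n \geq 0$, and this implies that $\lambda_n = O(\rho^n)$.
\end{proof}

By the symmetry $z \mapsto 1/z$, the lemma also holds with $\phi_n(z) = \phi(q^{-n}z)$.

\begin{proposition}\label{necessary}
If $h(\rho+\rho^{-1}-2) > \ell$, then $X_A$ is not holomorphically separable.
\end{proposition}

\begin{proof}
The map $z \mapsto 1/z$ identifies $X_A$ with $X_{A^{-1}}$, so we may assume that $\rho$ is the spectral radius of $A$. Let $N$ be the group of $m \in \bZ^d$ such that $\rho^{-n}A^nm \to 0$ as $n \to +\infty$. It has rank less than $d$, because $\rho^{-n}A^n$ does not tend to zero.

Let $f \in \cO(X_A)$. By (\ref{convergence}), for every $y \in \tB$ and every $c>0$, the numbers $|f_m(y)| e^{c\|m\|}$ are bounded. Take $m \notin N$. There is a $\delta>0$ such that $\|A^nm\| \geq \delta\rho^n$ for infinitely many $n \geq 0$. By (\ref{invariance}), the function $\phi = f_m$ satisfies the boundedness hypothesis of Lemma \ref{phragmen}. As $c$ is arbitrary, we also have
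\[ \liminf_{n \to +\infty} \rho^{-n}\log|\phi_n(\eta)| = -\infty. \]
Hence $f_m = 0$.

Choose a non-zero $\nu \in \bZ^d$ orthogonal to $N$. We have shown that every $f \in \cO(X_A)$ is constant along the subtorus with cocharacter $\nu$ in each fibre.
\end{proof}

\subsection{Poincar\'e series}
In the other direction, we construct invariant functions from functions that decay along the orbits of $\tau$.

\begin{definition}
A function $\psi \in \cO(\tB \times F_\Gamma)$ is \emph{summable} if $\psi \circ \tau^n \to 0$ uniformly on compact sets as $|n| \to \infty$.
\end{definition}

\begin{lemma}\label{unit}
Suppose that $h(\rho+\rho^{-1}-2) \leq \ell$. There is a $g \in \cO(\tB)^\times$ such that $g(z) w^m$ is summable on $\tB \times \Gm^d$ for every $m \in \bZ^d$.
\end{lemma}

\begin{proof}
Let $a_n = \lceil n^d\rho^n \rceil$, and put
\[ g(z) = \prod_{n \geq 1} \bigl( (1-q^nz)(1-q^n/z) \bigr)^{-a_n}. \]
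The factors are units on $\tB$, and they tend to $1$ uniformly on compact sets. So $g \in \cO(\tB)^\times$.

Fix $0<t<h$. Consider a point of $\tB_t$ at which $k\ell \leq \log|z| < (k+1)\ell$, with $k \geq 1$. At this point $|1-q^nz| \geq e^{(k-n)\ell}$ for $n<k$, and $|1-q^kz| \geq e^{-t}$. All the other factors have absolute value $1$. Hence
\[ \log|g| \leq t a_k - \ell \sum_{j=1}^{k-1} j \, a_{k-j}. \]
For fixed $j$, we have $a_{k-j}/a_k \to \rho^{-j}$ as $k \to \infty$. Therefore
\[ \liminf_{k \to \infty} \ \frac{\ell}{a_k} \sum_{j=1}^{k-1} j \, a_{k-j} \geq \ell\sum_{j \geq 1} j\rho^{-j} = \frac{\ell}{\rho+\rho^{-1}-2} \geq h > t, \]
where the sum is infinite if $\rho=1$. So there is a $\delta>0$ such that $\log|g| \leq -\delta k^d\rho^k$ at all such points, for all large $k$. Since $g(1/z)=g(z)$, the same bound holds with $-\log|z|$ in place of $\log|z|$.

A compact subset of $\tB \times \Gm^d$ lies over some $\tB_t$, and $\log|z|$ and $\trop(w)$ are bounded on it. On such a set, there is a $\delta'>0$ such that for large $|n|$,
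\[ \log|g(q^nz)| \leq -\delta' |n|^d\rho^{|n|}, \quad\text{whereas}\quad \log|w^{A^nm}| = O(|n|^{d-1}\rho^{|n|}). \]
This shows that $g w^m$ is summable.
\end{proof}

\begin{lemma}\label{separate}
Let $g \in \cO(\tB)^\times$ and let $m_1,\dots,m_d$ be a basis of $\bZ^d$. If each $g w^{m_i}$ is summable on $\tB \times F_\Gamma$, then $X_{A,\Gamma}$ is holomorphically separable.
\end{lemma}

\begin{proof}
Suppose that $x$ and $x'$ induce the same seminorm on $\cO(X_{A,\Gamma})$. The completed residue field of this seminorm embeds in $\sH(x)$ and in $\sH(x')$, and these two fields have a common complete extension $L$ over it. We get two $L$-valued points, above $x$ and $x'$, at which all global functions agree. It is enough to show that they are equal.

They have the same image in $B(L)$, since the two Weierstrass coordinates are functions on $B$. So they lift to points $(z,w)$ and $(z,w')$ with the same $z \in \tB(L)$. Let $m$ be one of the $m_i$, and put
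\[ \beta_n = \frac{1}{q^nz-1} \quad\text{and}\quad c_n = g(q^nz) \bigl( w^{A^nm} - (w')^{A^nm} \bigr). \]
The $\beta_n$ are bounded and distinct, and $c_n \to 0$ as $|n| \to \infty$.

The function $1/(z-1)$ is bounded on each $\tB_t$. So for $k \geq 0$, the function $\psi = (z-1)^{-k} g w^m$ is summable, and $\sum_{n \in \bZ} \psi \circ \tau^n$ lies in $\cO(X_{A,\Gamma})$. Evaluating these functions at our two points and taking linear combinations, we get
\[ \sum_{n \in \bZ} Q(\beta_n) c_n = 0 \quad\text{for all } Q \in L[T]. \]

The numbers $\gamma_n = \beta_n(\beta_n+1) = q^nz/(q^nz-1)^2$ are non-zero, and they tend to $0$ as $|n| \to \infty$. Choose $Q_0 \in L[T]$ with $Q_0(\beta_0)=1$ and with $Q_0(\beta_n)=0$ for the finitely many $n \neq 0$ such that $|\gamma_n| \geq |\gamma_0|$. Take $Q = Q_0 \cdot (T(T+1)/\gamma_0)^k$ and let $k \to \infty$. This gives $c_0=0$. Thus $w^{m_i} = (w')^{m_i}$ for all $i$, and $w=w'$.
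\end{proof}

\begin{proposition}\label{sufficient}
If $h(\rho+\rho^{-1}-2) \leq \ell$, then $X_A$ is Stein.
\end{proposition}

\begin{proof}
Let $g$ be as in Lemma \ref{unit}. By Lemma \ref{separate} and Theorem \ref{mp}, we only have to show that $X_A$ is holomorphically convex. Let $C \subset X_A$ be compact, and let $\widetilde{C}$ be a compact subset of $\tB \times \Gm^d$ whose image contains $C$. Using the function $\wp$, we see that the hull of $C$ lies over some $B_t$.

Fix $m \in \bZ^d$ and put $\psi_n = (gw^m)\circ\tau^n$. Choose $\Lambda_m$ such that $|\psi_n| \leq \Lambda_m$ on $\widetilde{C}$ for all $n$. Write
\[ \prod_{n \in \bZ} (1+\psi_nT) = \sum_{k \geq 0} E_k T^k. \]
Since $\psi_n \to 0$ uniformly on compact sets, the $E_k$ are analytic. They are $\tau$-invariant, so they lie in $\cO(X_A)$. They satisfy $|E_k| \leq \Lambda_m^k$ on $C$.

Let $x$ be in the hull of $C$, and let $\tilde{x}$ be a lift of $x$ at which $|q| \leq |z| \leq 1$. The maximum $\mu$ of the $|\psi_n(\tilde{x})|$ is positive, so it is attained for a finite number $k$ of indices. Exactly one term of $E_k(\tilde{x})$ has absolute value $\mu^k$, and the others are smaller. Hence $\mu^k = |E_k(x)| \leq \Lambda_m^k$. In particular, $|g w^m| \leq \Lambda_m$ at $\tilde{x}$.

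The unit $g$ is bounded away from zero on the compact set $\tB_t \cap \{|q| \leq |z| \leq 1\}$. Letting $m$ run over the standard basis vectors and their negatives, we see that $\tilde{x}$ lies in a compact set that does not depend on $x$. The hull of $C$ is closed, so it is compact.
\end{proof}

Together, Propositions \ref{necessary} and \ref{sufficient} give Theorem \ref{introflat}.

\subsection{The Coeur\'e--Loeb domain}\label{sec:bounded}
Let $A = \left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$ and let $\omega = (1+\sqrt5)/2$. The matrix $A$ is symmetric. It has eigenvectors $e_+ = (\omega,1)$ and $e_- = (-1,\omega)$, with eigenvalues $\rho = \omega^2$ and $\rho^{-1}$. Let
\[ \Gamma = \{ -a_+e_+ - a_-e_- : a_+, a_- > 0 \}. \]
For $v = -a_+e_+ - a_-e_- \in \Gamma$ and $m \in \bZ^2$, we have
\begin{equation}\label{orbit}
\langle A^nm, v\rangle = -a_+\rho^n\langle m,e_+\rangle - a_-\rho^{-n}\langle m,e_-\rangle.
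\end{equation}
The following statement is a precise form of Theorem \ref{introbounded}.

\begin{theorem} \leavevmode
\begin{enumerate}
\item The Stein space $F_\Gamma$ is isomorphic to an open subset of the open unit bidisc.
\item The space $X_{A,\Gamma}$ is holomorphically separable.
\item If $h>\ell$, then $X_{A,\Gamma}$ is not holomorphically convex.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The vectors $m_1 = (0,1)$ and $m_2=(1,1)$ form a basis of $\bZ^2$, and $\langle m_i,e_\pm\rangle > 0$. So $w \mapsto (w^{m_1},w^{m_2})$ is an automorphism of $\Gm^2$ which maps $F_\Gamma$ into the open unit bidisc.

(2) By (\ref{orbit}), the functions $w^{m_1}$ and $w^{m_2}$ are summable on $\tB \times F_\Gamma$. Apply Lemma \ref{separate} with $g=1$.

(3) Since $\rho+\rho^{-1}-2=1$, Lemma \ref{phragmen} is available. Let $f \in \cO(X_{A,\Gamma})$, and let $m \in \bZ^2$ satisfy $\langle m,e_+\rangle<0$. We may take $a_+$ as large as we like in (\ref{orbit}). It then follows from (\ref{convergence}) that
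\[ \lim_{n \to +\infty} \rho^{-n}\log|f_{A^nm}(y)| = -\infty \quad\text{for every } y \in \tB. \]
By (\ref{invariance}) and Lemma \ref{phragmen}, we have $f_m=0$. The same argument with $n \to -\infty$ shows that $f_m=0$ if $\langle m,e_-\rangle<0$.

Fix $y \in \tB$ and $v \in \Gamma$. We have shown that $\langle m,v\rangle \leq 0$ whenever $f_m \neq 0$. By (\ref{convergence}),
\[ |f(p_{y,cv})| \leq |f(p_{y,v})| \quad\text{for all } c \geq 1 \text{ and all } f \in \cO(X_{A,\Gamma}). \]
So the hull of the image of $p_{y,v}$ contains the images of all the $p_{y,cv}$ with $c \geq 1$. These points lie in a single fibre, which is closed in $X_{A,\Gamma}$, and $\trop$ is unbounded on them. This hull is therefore not compact.
\end{proof}

\end{document}
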